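\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\FB}{\mathrm{FB}}
\newcommand{\PFB}{\mathrm{PFB}}
\newcommand{\link}{\mathrm{link}}
\newcommand{\med}{\mathrm{med}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\title{Which flat braid groups are quasi-isometric to right-angled Artin groups?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The flat braid group $\FB_n$, or twin group, is the right-angled Coxeter group on generators $\sigma_1,\dots,\sigma_{n-1}$ in which $\sigma_i$ and $\sigma_j$ commute when $|i-j|\geq 2$. We prove that $\FB_n$ is virtually a right-angled Artin group for $n\leq 8$, and that it is not even quasi-isometric to one for $n\geq 9$. This answers two questions of Genevois. We also show that the pure flat braid group $\PFB_n$ is virtually a right-angled Artin group if and only if $n\leq 6$. The main step is a condition on a graph, with no restriction on its clique number, that prevents the associated right-angled Coxeter group from being quasi-isometric to a right-angled Artin group.
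\end{abstract}

\tableofcontents

\section{Introduction}

A finite graph $\Gamma$ defines a \emph{right-angled Artin group} $A(\Gamma)$, with one generator for each vertex and one commutation relation for each edge. Requiring the generators to have order two gives the \emph{right-angled Coxeter group} $C(\Gamma)$. Every group of the first kind is commensurable to a group of the second kind \cite{DJ}, and it is an open problem to decide which $C(\Gamma)$ are commensurable, or quasi-isometric, to right-angled Artin groups. Finite-index right-angled Artin subgroups are constructed in \cite{DL}. For triangle-free graphs, Cashen, Dani, Edletzberger, and Karrer \cite{CDEK} give many criteria in both directions. For arbitrary graphs, there are obstructions coming from the connectivity of boundaries; see \cite{CKR,Mu} and the references there.

This article solves the problem for the \emph{flat braid groups}
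$$\FB_n=\langle \sigma_1,\dots,\sigma_{n-1}\mid \sigma_i^2=1,\ [\sigma_i,\sigma_j]=1 \text{ if } |i-j|\geq 2\rangle,$$
also called twin groups or planar braid groups. The \emph{pure flat braid group} $\PFB_n$ is the kernel of the morphism $\FB_n\to\mathrm{Sym}(n)$ sending $\sigma_i$ to the transposition $(i,i+1)$. It is free for $n\leq 5$, and a free product of free abelian groups for $n=6$ \cite{BSV,MR}. Naik, Nanda, and Singh \cite{NNS} conjectured that it is always a right-angled Artin group.

Genevois \cite{Gen} disproved the conjecture by showing that $\PFB_n$ is not virtually a right-angled Artin group if $n=7$ or $n\geq 11$. Such a statement does not pass to commensurable groups: the same article shows that $\FB_7$ is commensurable to a right-angled Artin group. Besides the cases $n=8,9,10$, it leaves the following open.

\begin{question}[{\cite[Questions~1.4 and~1.5]{Gen}}]
Is $\FB_n$ virtually a right-angled Artin group? Is it at least commensurable, or quasi-isometric, to one?
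\end{question}

Our main result gives the answer for every $n$.

\begin{thm}\label{thm:Main}
For every $n\geq 1$, the following are equivalent:
\begin{itemize}
\item[(i)] $\FB_n$ is virtually a right-angled Artin group;
\item[(ii)] $\FB_n$ is commensurable to a right-angled Artin group;
\item[(iii)] $\FB_n$ is quasi-isometric to a right-angled Artin group;
\item[(iv)] $n\leq 8$.
\end{itemize}
\end{thm}

The subgroups for $n=7$ and $n=8$ are explicit, of index $16$ and $32$ respectively (Proposition~\ref{prop:Positive}). We also settle the case of $\PFB_n$, and that of the commutator subgroup of $\FB_n$, which was suggested in \cite{Gen} as a possible right-angled Artin group.

\begin{thm}\label{thm:Pure}
Let $G$ be either $\PFB_n$ or $[\FB_n,\FB_n]$. If $n\leq 6$, then $G$ is a right-angled Artin group. If $n\geq 7$, then $G$ is not virtually a right-angled Artin group.
\end{thm}

\paragraph{About the proof of Theorem~\ref{thm:Main}.}
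The case $n\geq 9$ follows from a general criterion. Subgraphs are always induced. A graph $\Lambda$ is \emph{irreducible} if its opposite graph $\Lambda^\opp$ is connected, and the \emph{link} of a subgraph is spanned by the vertices adjacent to all of its vertices.

\begin{thm}\label{thm:Criterion}
Let $\Gamma$ be a finite graph containing a join $\Phi\ast\Psi$, and let $\Phi_0\subset\Phi$ and $\Psi_0\subset\Psi$. Assume that each of $\Phi_0,\Phi,\Psi_0,\Psi$ is irreducible and has at least two vertices. If $\link(\Phi\cup\Psi_0)$ and $\link(\Phi_0\cup\Psi)$ are both complete, but the subgraph spanned by their union is not, then $C(\Gamma)$ is not quasi-isometric to any right-angled Artin group.
\end{thm}

The idea is that a hyperplane of a right-angled Artin group has parallel copies arbitrarily far away, so a disc inside it can always be pushed off itself. The hypothesis on links provides planes in an asymptotic cone of $C(\Gamma)$ in which no disc can be pushed off itself. We call these planes \emph{taut}. In Section~\ref{section:Taut}, we show that a taut plane with enough branching is convex. In Section~\ref{section:Large}, we follow a long chain of flats in $C(\Gamma)$ and deduce that a quasi-isometry would have to place a piece of a taut plane inside a limit of hyperplanes.

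Several ingredients have precedents. Tautness is a two-dimensional form of the full support property of Huang, Kleiner, and Stadler \cite{HKS}; see also the support sets of \cite{BKS}. Cubulating a flat locally, and then straightening it by means of branching, is a method used by Bowditch \cite{Bow} for flats of top dimension; see also \cite{BBP}. Our planes are not of top dimension, since $\FB_n$ contains $\Z^3$ for $n\geq 9$, so we give the arguments in full. The chain of flats is in the spirit of the compliant cycles that \cite{CDEK} uses in dimension two. Finally, for $n=7,8$, the proof of Theorem~\ref{thm:Pure} adapts the infinite Coxeter quotient used in \cite{Gen} for $\PFB_7$.

\section{Preliminaries on median geometry}

In a metric space, $I(p,q)$ denotes the \emph{interval} $\{u\mid d(p,u)+d(u,q)=d(p,q)\}$. The space is \emph{median} if $I(p,q)\cap I(q,r)\cap I(r,p)$ is always a single point $\med(p,q,r)$. A subset is \emph{convex} if it contains the interval between any two of its points. A \emph{wall} is a partition of the space into two non-empty convex sets, its \emph{halfspaces}, and it \emph{cuts} a subset that meets both. All products, including $\R^2$, carry the $\ell^1$-metric.

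\paragraph{Cayley graphs.}
We identify $A(\Gamma)$ and $C(\Gamma)$ with their standard Cayley graphs, which are the one-skeletons of finite-dimensional CAT(0) cube complexes. For $\Lambda\subset\Gamma$, the cosets of the subgroup $\langle\Lambda\rangle$ are convex, and $\langle\Phi\ast\Psi\rangle$ is the product of the graphs $\langle\Phi\rangle$ and $\langle\Psi\rangle$. The edges of a hyperplane share a label, and transverse hyperplanes have adjacent labels. A shortest path between two convex subgraphs crosses exactly the hyperplanes that separate them.

In $C(\Gamma)$, a path whose successive labels form a walk in $\Gamma^\opp$ is the only geodesic between any two of its vertices, since no two consecutive letters cancel or commute. Such a path is therefore convex.

\paragraph{Asymptotic cones.}
Fix a non-principal ultrafilter $\omega$. By a \emph{cone}, we mean the $\omega$-limit $M$ of one of the Cayley graphs above, based at $1$, with its metric divided by $m=1,2,\dots$. It is a complete geodesic median space. Medians in $M$ are limits of medians, so limits of convex subgraphs are closed and convex. We use the following standard facts; see \cite{vdV,Rol,CDH}.
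\begin{itemize}
\item[(M1)] Intervals are closed and convex. Finitely many pairwise intersecting convex sets have a common point. Two disjoint non-empty convex sets are separated by a wall.
\item[(M2)] There is a measure on the set of walls such that $d(p,q)$ is the measure of the set of walls separating $p$ and $q$.
\item[(M3)] A non-empty closed convex set $C$ admits a $1$-Lipschitz retraction $\pi:M\to C$, the \emph{gate map}, such that $\pi(u)\in I(u,c)$ for all $u\in M$ and $c\in C$. No wall cutting $C$ separates $u$ from $\pi(u)$. If $C=I(p,q)$, then $\pi(u)=\med(p,q,u)$. The same holds for convex subgraphs of the Cayley graphs.
\item[(M4)] If each point of a cyclically ordered quadruple $(p,q,r,s)$ lies in the interval between its two neighbours, then the gate maps give an isometry from $I(p,r)$ onto $I(p,q)\times I(p,s)$.
\item[(M5)] Every finite set lies in a finite set $\Pi$ stable under medians. Such a $\Pi$ is the vertex set of a finite CAT(0) cube complex, with the same medians, whose hyperplanes correspond to the walls of $\Pi$.
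\end{itemize}
Moreover, $M$ is bilipschitz equivalent to a CAT(0) space. Hence small loops bound uniformly small discs, and intervals, being retracts of $M$, are simply connected.

\paragraph{Centralisers.}
We also need one algebraic fact.

\begin{lemma}\label{lem:Centraliser}
Let $u,v\in\Gamma$ be distinct non-adjacent vertices. If $g\in C(\Gamma)$ is conjugate into neither $\langle\Gamma\setminus\{u\}\rangle$ nor $\langle\Gamma\setminus\{v\}\rangle$, then its centraliser embeds into $\Z\times\langle\link(\{u,v\})\rangle$.
\end{lemma}

\begin{proof}
We may assume that $g$ is cyclically reduced. Write its support $\Lambda$ as a join of irreducible graphs $\Lambda_1,\dots,\Lambda_r$. By \cite{Bar} (see \cite[Proposition~2.8]{Gen}), the centraliser of $g$ is the product of $\langle\link(\Lambda)\rangle$ and of one cyclic subgroup of each $\langle\Lambda_i\rangle$. The vertices $u,v$ belong to the same $\Lambda_i$, and all the other factors lie in $\langle\link(\{u,v\})\rangle$.
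\end{proof}

\section{Taut planes}\label{section:Taut}

Throughout this section, $M$ is a cone. A \emph{plane} in $M$ is the image of a bilipschitz embedding of $\R^2$. In particular, it is closed.

\begin{definition}
A plane $F\subset M$ is \emph{taut} if, for every $p\in F$, a loop generating $\pi_1(F\setminus\{p\})$ is not null-homotopic in $M\setminus\{p\}$. A bilipschitz embedding $\phi:\R^2\to M$ is
\begin{itemize}
\item \emph{branching} if its image is taut and if, for every horizontal or vertical line $\ell\subset\R^2$, there is a taut plane $F'$ such that $\phi^{-1}(F')$ is a closed half-plane bounded by $\ell$;
\item \emph{straight} if it preserves medians and has convex image.
\end{itemize}
\end{definition}

If $D$ is a closed topological disc in a taut plane and $p$ is an interior point of $D$, then $\partial D$ is not null-homotopic in $M\setminus\{p\}$. A straight embedding satisfies $I(\phi(p),\phi(q))=\phi(I(p,q))$, so it sends horizontal and vertical lines to convex sets.

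Being taut and being branching are preserved by bilipschitz homeomorphisms between cones. The aim of this section is the following statement, which turns these properties into median information.

\begin{prop}\label{prop:Straight}
Every branching embedding $\R^2\to M$ is straight.
\end{prop}

\subsection{Local structure}

A \emph{rectangle} in $M$ is an isometrically embedded copy of $[0,a]\times[0,b]$ with $a,b>0$.

\begin{lemma}\label{lem:RectConvex}
A rectangle contained in a taut plane is convex in $M$.
\end{lemma}

\begin{proof}
Apply (M4) to the corners of the rectangle $R$. This identifies the interval between two opposite corners with a product of intervals $I\times I'$. Since isometric embeddings preserve medians, $R$ becomes $\gamma\times\gamma'$, where $\gamma\subset I$ and $\gamma'\subset I'$ are two sides of $R$. By symmetry, it suffices to show that $\gamma=I$.

Otherwise, there is a geodesic $\delta\subset I$ with the same endpoints as $\gamma$ that passes through a point outside $\gamma$. Then $\delta$ misses some interior point $x$ of $\gamma$. As $I$ is simply connected, $\partial R$ is null-homotopic in $(I\times\partial\gamma')\cup(\delta\times\gamma')$. This set misses $(x,y)$ for every interior point $y$ of $\gamma'$, contradicting tautness.
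\end{proof}

The next lemma is a version of the finite approximations used in \cite{Bow}.

\begin{lemma}\label{lem:Complex}
For every non-empty finite set $P\subset M$, there is a subspace $\Sigma\subset M$, with the structure of a finite simply connected square complex, such that:
\begin{itemize}
\item any two points of $P$ are joined by a geodesic of $M$ contained in $\Sigma$;
\item every square, and every union of two squares sharing an edge, is a rectangle.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\Pi\supset P$ as in (M5), and let $K$ be the corresponding cube complex. Choose edges $\{p_i,q_i\}$, one dual to each hyperplane of $K$. Let $\pi_i$ be the gate map onto $I_i:=I(p_i,q_i)\subset M$, and let $\gamma_i$ be a geodesic from $p_i$ to $q_i$.

Let $H$ be the convex hull of $\Pi$. A wall of $M$ cutting $H$ induces a wall of $\Pi$, so it cuts exactly one $I_i$. By (M2) and (M3), the map $\pi=(\pi_i):H\to\prod_i I_i$ is an isometric embedding. For $p\in\Pi$, the point $\pi_i(p)\in\{p_i,q_i\}$ records the side of the $i$th hyperplane that contains $p$. Thus $\pi|_\Pi$ extends to an identification of $K$ with a subcomplex of the cube $\prod_i\gamma_i$.

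The set $\pi(H)$ is stable under medians. Consider an edge of $K$ in the $i$th direction. Its point with $i$th coordinate $u\in\gamma_i$ is the median of $\pi(u)$ and the two endpoints, so the edge lies in $\pi(H)$. Every point of a square is the median of three points of its boundary, so $\pi(H)$ contains the whole two-skeleton $K^{(2)}$.

Set $\Sigma:=\pi^{-1}(K^{(2)})$. It is simply connected because $K$ is. A shortest edge-path in $K$ changes each coordinate at most once, so it is a geodesic in $\prod_i\gamma_i$. Finally, a two-dimensional face of this cube is a rectangle, and so is the union of two such faces along an edge.
\end{proof}

\begin{lemma}\label{lem:Local}
Let $F$ be a taut plane. Every point of $F$ has a neighbourhood in $F$ that is a finite union of rectangles. For all but countably many points, a single rectangle suffices.
\end{lemma}

\begin{proof}
Parametrise $F$ by a bilipschitz embedding. Let $U\subset F$ be the image of the open disc of radius $r$, and let $c$ be the image of the circle of radius $r+1$, both centred at the origin. It suffices to prove the statement for the points of $U$, with finitely many exceptions in the second assertion.

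Apply Lemma~\ref{lem:Complex} to the vertices of a subdivision of $c$, and join consecutive vertices by geodesics in $\Sigma$. If the subdivision is fine enough, the resulting loop is homotopic to $c$ in $M\setminus U$. It is also null-homotopic in $\Sigma$. Tautness therefore gives $U\subset\Sigma$.

Fix $p\in U$. For each square $Q$ of $\Sigma$ containing $p$, let $Q_\epsilon\subset Q$ be the rectangle of points whose two coordinates are within $\epsilon$ of those of $p$, and let $Q_\epsilon^\circ$ be this rectangle without its four sides. Take $\epsilon$ small enough that $F\cap Q_\epsilon\subset U$ for every such $Q$. The set $F\cap Q_\epsilon^\circ$ is closed in $Q_\epsilon^\circ$. It is open in $U$, because $Q_\epsilon^\circ$ is open in $\Sigma$, so it is open in $Q_\epsilon^\circ$ by invariance of domain. Hence $F$ either contains $Q_\epsilon$ or misses $Q_\epsilon^\circ$. Since no non-empty open subset of $U$ lies in the one-skeleton of $\Sigma$, the rectangles $Q_\epsilon$ contained in $F$ form a neighbourhood of $p$ in $F$.

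If $p$ lies in the interior of a square, there is one such rectangle. If $p$ lies in the interior of an edge, these rectangles are glued along a common side, and there are exactly two of them because $F$ is a surface. Their union is then a rectangle. So only the vertices of $\Sigma$ can be exceptions.
\end{proof}

\subsection{From branching to straightness}

Two lemmas will take us from local to global convexity.

\begin{lemma}\label{lem:Arcs}
Let $\ell\subset M$ be a topologically embedded line. If every point of $\ell$ is interior to a subarc that is convex in $M$, then $\ell$ is convex.
\end{lemma}

\begin{proof}
A convex arc is a geodesic, and its subarcs are convex. By compactness, it suffices to consider points $x<y<z<w$ of $\ell$ such that the subarcs $C_1$ from $x$ to $z$ and $C_2$ from $y$ to $w$ are convex, and to show that $C_1\cup C_2$ is convex.

Let $u\in I(c_1,c_2)$ with $c_i\in C_i$. If $u\notin C_1$, some halfspace contains $u$ and misses $C_1$. It must contain $c_2$, and hence the gate $u'$ of $u$ in $C_2$. So $u'\in C_2\setminus C_1$, and
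$$d(u,z)=d(u,u')+d(u',z)<d(u,u')+d(u',y)=d(u,y).$$
Symmetrically, $u\notin C_2$ implies $d(u,y)<d(u,z)$. Therefore $u\in C_1\cup C_2$.
\end{proof}

\begin{lemma}\label{lem:Grid}
Let $\phi:\R^2\to M$ be a bilipschitz embedding. Assume that there are dense sets $X,Y\subset\R$ such that $\phi(\{x\}\times\R)$ and $\phi(\R\times\{y\})$ are convex for all $x\in X$ and $y\in Y$. Then $\phi$ is straight.
\end{lemma}

\begin{proof}
Call these convex sets \emph{columns} and \emph{rows}. Read in coordinates, the gate map from one row to another is a continuous map $\R\to\R$ at bounded distance from the identity, so it is onto. By (M3), all rows are cut by the same walls. The same goes for columns. A row and a column meet in a single point, so by (M1) no wall cuts both.

Consequently, the preimage of a halfspace in $X\times Y$ has the form $X'\times Y$ or $X\times Y'$, where $X'$ or $Y'$ is an initial or final segment, possibly empty or everything. It follows that, for $p,q,r\in X\times Y$, no wall separates $\phi(\med(p,q,r))$ from $\med(\phi(p),\phi(q),\phi(r))$. These two points are thus equal, and $\phi$ preserves all medians by continuity.

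Now let $B=[x_0,x_1]\times[y_0,y_1]$ have its corners in $X\times Y$. By (M4), the gate maps identify the interval between $\phi(x_0,y_0)$ and $\phi(x_1,y_1)$ with
$$\phi([x_0,x_1]\times\{y_0\})\times\phi(\{x_0\}\times[y_0,y_1]).$$
For $(x,y)\in B$, the point $\phi(x,y)$ lies in this interval and has gates $\phi(x,y_0)$ and $\phi(x_0,y)$. So the interval equals $\phi(B)$. Hence $\phi(\R^2)$ is an increasing union of convex sets.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Straight}]
Let $\phi$ be branching, with image $F$. Consider a point $p\in\R^2$ such that $\phi(p)$ has a rectangle $R$ as a neighbourhood in $F$. Let $\ell$ be the horizontal or the vertical line through $p$, and let $F'$ be the taut plane associated to $\ell$.

By Lemmas~\ref{lem:Local} and~\ref{lem:RectConvex}, the compact set $R\cap F'$ is covered by finitely many convex rectangles contained in $F'$. Each of them meets $R$ in a closed convex subset of $R$, that is, in a product of two segments, possibly degenerate or empty. As $\phi(\ell)$ is the frontier of $F\cap F'$ in $F$, its part in the interior of $R$ lies in finitely many segments parallel to the sides of $R$.

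Therefore, the images of the four horizontal and vertical half-lines issuing from $p$ all begin with a segment parallel to a side of $R$. These images meet only at $\phi(p)$, so they use all four available directions. The horizontal line separates the two vertical half-lines, so the images of its two halves leave in opposite directions. The same holds for the vertical line. Thus, near $\phi(p)$, the image of each of the two lines is a segment parallel to a side of $R$. Such a segment is convex in $M$, because $R$ is.

By Lemma~\ref{lem:Local}, this applies to all but countably many $p$. By Lemma~\ref{lem:Arcs}, all but countably many horizontal and vertical lines have convex images. Lemma~\ref{lem:Grid} concludes the proof.
\end{proof}

\section{Flat braids on at most eight strands}

This section is algebraic, and proves Theorems~\ref{thm:Main} and~\ref{thm:Pure} for $n\leq 8$. We first deal with $n\leq 6$, where the statement for $\PFB_n$ is known \cite{BSV,MR}.

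\begin{lemma}\label{lem:Small}
For $n\leq 6$, both $\PFB_n$ and $[\FB_n,\FB_n]$ are right-angled Artin groups.
\end{lemma}

\begin{proof}
We have
$$\FB_6=\langle\sigma_1,\sigma_3,\sigma_5\rangle\ast_{\langle\sigma_1,\sigma_5\rangle}\big(\langle\sigma_1,\sigma_2\rangle\times\langle\sigma_4,\sigma_5\rangle\big).$$
Each of the normal subgroups $\PFB_6$ and $[\FB_6,\FB_6]$ meets the first factor trivially and the second in a copy of $\Z^2$. By Bass--Serre theory, their finitely generated subgroups are free products of finitely many copies of $\Z$ and $\Z^2$. The groups in the statement are such subgroups.
\end{proof}

\subsection{Right-angled Artin subgroups of finite index}

Let $P_3$ be the path with four vertices, and let $\Theta$ be the union of two $4$-cycles along an edge.

\begin{prop}\label{prop:Positive}
The group $\FB_7$ contains $A(P_3)$ with index $16$, and the group $\FB_8$ contains $A(\Theta)$ with index $32$.
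\end{prop}

Set $L:=\langle\sigma_1,\sigma_2,\sigma_3\rangle$ and $L_0:=\langle\sigma_1,\sigma_2\rangle$. Let $\theta:L\to\Z_2^2$ send $\sigma_1,\sigma_2,\sigma_3$ to the three non-trivial elements. Notice that $\theta$ is already onto when restricted to $L_0$.

\begin{lemma}\label{lem:Basis}
The kernel of $\theta$ is freely generated by $a:=(\sigma_1\sigma_2)^2$ and $x:=\sigma_1\sigma_2\sigma_3$. Its intersection with $L_0$ is $\langle a\rangle$.
\end{lemma}

\begin{proof}
Write $L=V\ast\langle\sigma_2\rangle$ with $V=\langle\sigma_1,\sigma_3\rangle$. As $\theta$ is injective on both factors, its kernel is free. Its Euler characteristic is $4(\frac14+\frac12-1)=-1$, so it has rank two.

Put $z:=\sigma_1\sigma_3\sigma_2$ and $N:=\langle x,z\rangle\leq\ker\theta$. Since $\sigma_1x\sigma_1=z^{-1}$ and $\sigma_3x\sigma_3=z$, the group $V$ normalises $N$. The subgroup $NV$ contains $\sigma_2$, so it equals $L$, and hence $N=\ker\theta$. Thus $\{x,z\}$ is a basis of the kernel, and so is $\{a,x\}$ because $a=xz$. Finally, $\theta|_{L_0}$ is the abelianisation map of the infinite dihedral group $L_0$, whose kernel is $\langle a\rangle$.
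\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Positive}]
We use the following remark. If a morphism $G_1\ast_{G_0}G_2\to Q$ is onto when restricted to $G_0$, then its kernel $N$ acts transitively on the edges of the Bass--Serre tree, so
$$N=(N\cap G_1)\ast_{N\cap G_0}(N\cap G_2).$$
Let $R,R_0,\theta',b,y$ be obtained from $L,L_0,\theta,a,x$ by the symmetry $\sigma_i\mapsto\sigma_{n-i}$.

For $n=7$, we have $\FB_7=(L\times R_0)\ast_{L_0\times R_0}(L_0\times R)$. The maps $\theta\times\theta'$ on the two factors define a morphism to $\Z_2^4$, which is onto when restricted to $L_0\times R_0$. By Lemma~\ref{lem:Basis}, its kernel is
$$\big(\langle a,x\rangle\times\langle b\rangle\big)\ast_{\langle a\rangle\times\langle b\rangle}\big(\langle a\rangle\times\langle b,y\rangle\big).$$
This is the right-angled Artin group on the path $x,b,a,y$.

For $n=8$, we have $\FB_8=(L\times R)\ast_{L_0\times R_0}(L_0\times R_0\times\langle\sigma_4\rangle)$. The kernel of the retraction onto $\langle\sigma_4\rangle$ has index two, and it is the amalgam of two copies of $L\times R$ along $L_0\times R_0$. Map it onto $\Z_2^4$ by using $\theta\times\theta'$ on each copy. The kernel has index $32$ in $\FB_8$, and it is the amalgam of two copies of $\langle a,x\rangle\times\langle b,y\rangle$ along $\langle a\rangle\times\langle b\rangle$. This is $A(\Theta)$.
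\end{proof}

\subsection{Pure subgroups and commutator subgroups}

\begin{prop}\label{prop:Negative}
For $n\in\{7,8\}$, neither $\PFB_n$ nor $[\FB_n,\FB_n]$ is virtually a right-angled Artin group.
\end{prop}

The case of $\PFB_7$ is due to \cite{Gen}. All four cases follow from a restriction on where the generators of such a subgroup can lie.

\begin{lemma}\label{lem:Generators}
Let $n\in\{7,8\}$, and let $A(\Delta)$ be a finite-index subgroup of $\FB_n$. Every vertex of $\Delta$ is conjugate in $\FB_n$ into $\langle\sigma_i\mid i\neq 3\rangle$ or into $\langle\sigma_i\mid i\neq 4\rangle$.
\end{lemma}

\begin{proof}
Suppose that some vertex $v$ is not, and apply Lemma~\ref{lem:Centraliser} to the pair $\sigma_3,\sigma_4$.

If $n=7$, the centraliser of $v$ embeds into $\Z\times\langle\sigma_1,\sigma_6\rangle$, which is virtually cyclic. So $v$ is isolated in $\Delta$, and $A(\Delta)$ has more than one end. This is impossible, as $A(\Delta)$ is commensurable to the one-ended group $A(P_3)$.

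If $n=8$, the centraliser of $v$ embeds into $\Z\times\langle\sigma_1,\sigma_6,\sigma_7\rangle$, which is virtually $\Z^2$. So $v$ has at most one neighbour, and $A(\Delta)$ is an HNN extension, with stable letter $v$, over a trivial or infinite cyclic group. The finite-index subgroup $G:=A(\Delta)\cap A(\Theta)$ therefore acts on a tree $T$ with cyclic edge-stabilisers and unbounded orbits.

Recall that $A(\Theta)$ is an amalgam of two copies of $\mathbb{F}_2\times\mathbb{F}_2$ over $\Z^2$. Let $Q$ be a vertex-stabiliser in the Bass--Serre tree of this amalgam, and let $E,E'$ be the intersections of $G$ with the two direct factors of $Q$. They are non-abelian free groups of finite rank. If an element of $E$ were loxodromic in $T$, then $E'$ would act on its axis by translations, and the non-cyclic group $[E',E']$ would fix an edge. So $E$ fixes a vertex of $T$, which is unique because $E$ is not cyclic. As $E$ is normal in $G\cap Q$, the group $G\cap Q$ fixes a unique vertex $t_Q$ of $T$.

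If $Q$ and $Q'$ stabilise adjacent vertices of the Bass--Serre tree, then $G\cap Q\cap Q'\simeq\Z^2$ fixes both $t_Q$ and $t_{Q'}$, which forces $t_Q=t_{Q'}$. Hence $t_Q$ does not depend on $Q$. Since $G$ permutes the subgroups $Q$ by conjugation, it fixes this vertex, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Negative}]
Let $G=\PFB_n$ and $q=3$, or let $G=[\FB_n,\FB_n]$ and $q=2$. Then $S:=\FB_n/G$ is the Coxeter group obtained from $\FB_n$ by adding the relations $(\sigma_i\sigma_{i+1})^q=1$ for all $i$. Let $S'$ be the Coxeter group obtained by adding them only for $i\neq 3$. It is infinite, since $\sigma_3\sigma_4$ has infinite order in it.

The map $S'\to S$ is injective on each of the standard subgroups $\langle\sigma_i\mid i\neq 3\rangle$ and $\langle\sigma_i\mid i\neq 4\rangle$, because each has the same Coxeter presentation in $S'$ as in $S$. If $A(\Delta)$ had finite index in $G$, then by Lemma~\ref{lem:Generators} all its generators would be trivial in $S'$. So $A(\Delta)$ would lie in the kernel of $\FB_n\to S'$, which has infinite index.
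\end{proof}

\section{An obstruction to quasi-isometry}\label{section:Large}

In this section, we prove Theorem~\ref{thm:Criterion} and apply it to $\FB_n$ for $n\geq 9$. Let $\Gamma,\Phi,\Psi,\Phi_0,\Psi_0$ be as in that theorem. By assumption, there are distinct non-adjacent vertices
$$s\in\link(\Phi\cup\Psi_0)\quad\text{and}\quad t\in\link(\Phi_0\cup\Psi).$$
The vertex $s$ is not in $\Phi$, being in its link, and it is not in $\Psi$, being non-adjacent to $t$. Likewise $t\notin\Phi\cup\Psi$. Also $\Phi_0\neq\Phi$, for otherwise the complete graph $\link(\Phi\cup\Psi_0)$ would contain both $s$ and $t$. Likewise $\Psi_0\neq\Psi$. In particular, $\Phi$ and $\Psi$ have at least three vertices each. We write $M_C$ for the cone of $C(\Gamma)$.

\subsection{Constructing branching planes}

\begin{definition}
Let $\Lambda'\subset\Lambda\subset\Gamma$. A \emph{$(\Lambda',\Lambda)$-line with constant $N$} is a path $\Z\to\langle\Lambda\rangle$ in $C(\Gamma)$ whose successive labels form a walk in $\Lambda^\opp$, and such that any $N$ consecutive labels include every vertex of $\Lambda'$.
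\end{definition}

\begin{lemma}\label{lem:Branching}
Let $(\Phi',\Psi')$ be either $(\Phi,\Psi_0)$ or $(\Phi_0,\Psi)$. For every $m\geq 1$, let $h_m\in C(\Gamma)$, let $\lambda_m$ be a $(\Phi',\Phi)$-line, and let $\mu_m$ be a $(\Psi',\Psi)$-line. Assume that these lines have a common constant $N$, and that $h_m\lambda_m(0)\mu_m(0)$ has length $O(m)$. Then
$$\zeta:(x,y)\mapsto\lim_\omega\, h_m\,\lambda_m(\lfloor mx\rfloor)\,\mu_m(\lfloor my\rfloor)$$
is an isometric embedding $\R^2\to M_C$, and it is branching.
\end{lemma}

\begin{proof}
The set $F_m:=h_m\lambda_m(\Z)\mu_m(\Z)$ is a convex copy of the grid $\Z^2$. So $\zeta$ is an isometric embedding, and its image is $F:=\lim_\omega F_m$. The gate maps onto the $F_m$ induce a $1$-Lipschitz retraction $\pi:M_C\to F$.

\begin{claim}\label{claim:Line}
Every point $z\notin F$ has a neighbourhood that $\pi$ sends into a horizontal or vertical line of $F$.
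\end{claim}

Let $u=\lim_\omega u_m$ and $v=\lim_\omega v_m$ lie within $d(z,F)/5$ of $z$. Then $d(u,v)<d(u,F)$, so the distance from the interval $I(u_m,v_m)$ to $F_m$ tends to infinity along $\omega$. Suppose that $\pi(u)$ and $\pi(v)$ differ in both coordinates. For $\omega$-almost every $m$, the gates of $u_m$ and $v_m$ then differ by at least $N$ in both coordinates. The hyperplanes separating these gates cross both $F_m$ and $I(u_m,v_m)$, and their labels include all of $\Phi'\cup\Psi'$. A hyperplane separating $I(u_m,v_m)$ from $F_m$ is transverse to all of them, so its label lies in the complete graph $\link(\Phi'\cup\Psi')$. A shortest path from $I(u_m,v_m)$ to $F_m$ is thus labelled by pairwise commuting involutions, and has length at most $|\Gamma|$. This is a contradiction.

So any two points in the projection of our ball share a coordinate. A subset of $\R^2$ with this property lies in a horizontal or vertical line, which proves Claim~\ref{claim:Line}.

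We deduce that $F$ is taut. Suppose that a loop in $F$ winding once around a point $p$ extends to a continuous map $\psi:\mathbb{D}^2\to M_C\setminus\{p\}$. Choose a small closed disc $B\subset F$ around $p$ that is disjoint from the image of $\psi$. The map $\pi\circ\psi$ fills the same loop inside $F$, so its image contains $B$. Hence $\pi$ sends the compact set $\psi(\mathbb{D}^2)\cap\pi^{-1}(B)$ onto $B$. But this compact set is disjoint from $F$, so by Claim~\ref{claim:Line} its projection lies in finitely many lines. This is again a contradiction.

It remains to construct the planes that branch off $F$. By symmetry, we only consider a vertical line $\{x\}\times\R$. Since $\Phi^\opp$ is connected and has at least three vertices, each of its edges has an endpoint of degree at least two. So there is $i_m\in\{\lfloor mx\rfloor,\lfloor mx\rfloor+1\}$ such that the label of the edge of $\lambda_m$ ending at time $i_m$ has at least two neighbours in $\Phi^\opp$. Let $\lambda_m'$ agree with $\lambda_m$ up to time $i_m$. Let its next label be a neighbour other than the one used by $\lambda_m$, and from that label on let it repeat a closed walk of length at most $2|\Phi|$ through all the vertices of $\Phi^\opp$. Then $\lambda'_m$ is a $(\Phi',\Phi)$-line with constant $N+2|\Phi|$. By the above, the limit $F'$ of the grids $F_m':=h_m\lambda_m'(\Z)\mu_m(\Z)$ is a taut plane.

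The intersection of the lines $\lambda_m$ and $\lambda_m'$ is convex and does not contain $\lambda_m(i_m+1)$. So $F_m\cap F_m'$ is the half of $F_m$ whose first coordinate is at most $i_m$. Moreover, the gate in $F_m'$ of a vertex $z\in F_m$ lies in $F_m\cap F_m'$, so $d(z,F_m')=d(z,F_m\cap F_m')$. Passing to the limit gives $\zeta^{-1}(F')=(-\infty,x]\times\R$.
\end{proof}

\subsection{A chain of flats}

\begin{proof}[Proof of Theorem~\ref{thm:Criterion}]
Suppose that $f:C(\Gamma)\to A(\Delta)$ is a quasi-isometry. Writing $M_A$ for the cone of $A(\Delta)$, we get a $K$-bilipschitz homeomorphism $f_\omega:M_C\to M_A$ for some $K\geq 1$.

Choose two closed walks based at the same vertex of $\Phi_0$: a walk $w_0$ in $\Phi_0^\opp$ that visits all of $\Phi_0$, and a walk $w$ in $\Phi^\opp$ that visits all of $\Phi$. Let $\lambda$ and $\lambda^+$ be the paths through $1$ at time $0$ with labels
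$$\cdots w_0w_0\cdot ww\cdots\qquad\text{and}\qquad\cdots ww\cdot ww\cdots,$$
where the central dot marks time $0$. Then $\lambda$ is a $(\Phi_0,\Phi)$-line and $\lambda^+$ is a $(\Phi,\Phi)$-line. They agree at non-negative times, and $\lambda(i)\in\langle\Phi_0\rangle$ for $i\leq 0$. Define $\mu$ and $\mu^+$ in the same way from $\Psi_0\subset\Psi$.

For $k\geq 0$, let $g_k$ be the alternating product $sts\cdots$ of length $k$, and set
$$z_k(i,j):=g_k\lambda(i)\mu(j)\qquad(i,j\in\Z).$$
These grids have three properties.
\begin{itemize}
\item[(a)] If $i,j\leq 0$, then $d(z_k(i,j),z_l(i,j))=|k-l|$. Indeed, $s$ and $t$ commute with $\langle\Phi_0\cup\Psi_0\rangle$.
\item[(b)] The images of $z_k$ and $z_l$ are at distance at least $|k-l|$. This is seen by retracting onto $\langle s,t\rangle$.
\item[(c)] If $k$ is even, then $z_{k+1}(i,0)=z_k(i,0)s$ for all $i$. If $k$ is odd, then $z_{k+1}(0,j)=z_k(0,j)t$ for all $j$.
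\end{itemize}
For every sequence $\kappa=(k_m)$ with $0\leq k_m\leq m$, define a $K$-bilipschitz embedding
$$\phi_\kappa:\R^2\to M_A,\qquad (x,y)\mapsto f_\omega\Big(\lim_\omega z_{k_m}(\lfloor mx\rfloor,\lfloor my\rfloor)\Big).$$

\begin{claim}\label{claim:Straight}
Every $\phi_\kappa$ is straight. Moreover, each of $\phi_\kappa([0,\infty)\times\R)$ and $\phi_\kappa(\R\times[0,\infty))$ lies in a taut plane.
\end{claim}

Fix $y\in\R$. Apply Lemma~\ref{lem:Branching} to the elements $g_{k_m}\mu(\lfloor my\rfloor)$ and the lines $\lambda,\mu^+$, and let $\zeta$ be the resulting embedding. Then $f_\omega\circ\zeta$ is branching, so it is straight by Proposition~\ref{prop:Straight}. Hence
$$\phi_\kappa(\R\times\{y\})=f_\omega\circ\zeta(\R\times\{0\})$$
is convex. Vertical lines are treated symmetrically, and Lemma~\ref{lem:Grid} shows that $\phi_\kappa$ is straight. For the second assertion, apply Lemma~\ref{lem:Branching} to the elements $g_{k_m}$, first with the lines $\lambda^+,\mu$ and then with the lines $\lambda,\mu^+$, and take images under $f_\omega$. This proves Claim~\ref{claim:Straight}.

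We now choose a hyperplane that separates the two ends of the chain. Write $\phi_0$ and $\phi_1$ for the embeddings given by $k_m=0$ and $k_m=m$. Their images are convex, and they are disjoint by (b). Fix an integer $T>2K^2$, and set $p:=(-T,-T)$ and $q:=(1,1)$. Consider the following intervals in $A(\Delta)$:
$$I_m:=I\big(f(z_0(mp)),f(z_0(mq))\big),\qquad I_m':=I\big(f(z_m(mp)),f(z_m(mq))\big).$$
They are disjoint for $\omega$-almost every $m$, since a limit of common points would lie in both $I(\phi_0(p),\phi_0(q))$ and $I(\phi_1(p),\phi_1(q))$. So they are separated by a hyperplane $J_m$.

Let $v_m\in\Delta$ be the label of $J_m$. The edges of $J_m$ are the edges $\{h,hv_m\}$, where $h$ runs through a coset $H_m$ of $\langle\link(v_m)\rangle$. Every path crossing $J_m$ meets $H_m$. Let $H:=\lim_\omega H_m$, a closed convex subset of $M_A$.

\begin{claim}\label{claim:Disc}
The set $H$ contains a closed disc lying in a taut plane.
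\end{claim}

We locate two points of $H$. First, a geodesic from $f(z_0(mp))$ to $f(z_m(mp))$ meets $H_m$. By (a), this gives a point $u\in H$ with $d(u,\phi_0(p))\leq K$, and then
$$d(u,\phi_\kappa(p))\leq 2K\quad\text{for every }\kappa.$$
Second, consider the vertices
$$z_k(i,j)\quad\text{with}\quad 0\leq k\leq m,\quad i,j\geq 0,\quad\max(i,j)=m.$$
For fixed $k$, they form a path from $z_k(m,0)$ to $z_k(0,m)$. By (c), they therefore span a connected subgraph. This subgraph contains $z_0(mq)$ and $z_m(mq)$, so it contains two adjacent vertices whose images under $f$ are separated by $J_m$. These images lie at a distance from $H_m$ that is bounded independently of $m$. In the limit, we find a sequence $\kappa$ and a point
$$\phi_\kappa(x,y)\in H\quad\text{with}\quad x,y\geq 0,\quad\max(x,y)=1.$$
Let $\phi_\kappa(x',y')$ be the gate of $u$ in the closed convex set $\phi_\kappa(\R^2)$. It lies in $I(u,\phi_\kappa(x,y))$, and hence in $H$. It is within $2K$ of $\phi_\kappa(p)$, so $(x',y')$ is within $2K^2<T$ of $p$. Thus $x',y'<0$. Since $\phi_\kappa$ is straight and $H$ is convex,
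$$\phi_\kappa([x',x]\times[y',y])\subset H.$$
If $x=1$, take the disc $\phi_\kappa([0,1]\times[y',0])$. If $y=1$, take the disc $\phi_\kappa([x',0]\times[0,1])$. In either case the disc lies in a taut plane by Claim~\ref{claim:Straight}, which proves Claim~\ref{claim:Disc}.

Finally, we use that the target is a right-angled Artin group. The map $(h,i)\mapsto hv_m^i$ is an isometric embedding $H_m\times\Z\to A(\Delta)$. So the inclusion of $H=H\times\{0\}$ extends to an isometric embedding $H\times\R\to M_A$. If $D\subset H$ is the disc given by Claim~\ref{claim:Disc}, then $\partial D$ is null-homotopic in $(\partial D\times[0,1])\cup(D\times\{1\})$. This set misses the interior of $D$, contradicting tautness.
\end{proof}

\subsection{Flat braids on at least nine strands}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear, and (iv)$\Rightarrow$(i) follows from Lemma~\ref{lem:Small} and Proposition~\ref{prop:Positive}. To prove (iii)$\Rightarrow$(iv), let $n\geq 9$. In the defining graph of $\FB_n$, set
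$$\Phi_0=\{\sigma_1,\sigma_2\},\quad\Phi=\{\sigma_1,\sigma_2,\sigma_3\},\quad\Psi=\{\sigma_6,\dots,\sigma_{n-1}\},\quad\Psi_0=\{\sigma_7,\dots,\sigma_{n-1}\}.$$
These subgraphs are irreducible, and they have at least two vertices because $n\geq 9$. Moreover, $\Phi$ and $\Psi$ span a join. We have $\link(\Phi\cup\Psi_0)=\{\sigma_5\}$ and $\link(\Phi_0\cup\Psi)=\{\sigma_4\}$, and these two vertices are not adjacent. By Theorem~\ref{thm:Criterion}, $\FB_n$ is not quasi-isometric to a right-angled Artin group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Pure}]
Lemma~\ref{lem:Small} covers $n\leq 6$, and Proposition~\ref{prop:Negative} covers $n=7,8$. For $n\geq 9$, the conclusion follows from Theorem~\ref{thm:Main}, since $G$ has finite index in $\FB_n$.
\end{proof}

\end{document}
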